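\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ms}{M_{1,s}^{\ll}(\Omega\times\mathcal{R})}

\begin{document}

\title[A Short Proof of the Quenched LDP for RWRE]{A Short Proof of the Quenched Large Deviation Principle for Random Walk in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider random walk with bounded jumps on $\ZZ^d$ in a stationary and ergodic environment whose logarithmic transition probabilities have more than $d$ moments. Yilmaz proved that the pair empirical measure of the environment Markov chain obeys a quenched large deviation principle, with the double Fenchel--Legendre transform of an entropy as rate function. We give a short proof of this theorem that uses neither minimax theorems nor correctors. It rests on one observation: if a random path has deterministic endpoints, then its occupation measure, averaged over the environment, is exactly stationary and absolutely continuous. The moment assumption is needed only for the nearest-neighbor jumps.
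\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Fix integers $d,B\geq1$, and let
\[
\cR:=\{z\in\ZZ^d:0<|z|_1\leq B\}\quad\mbox{and}\quad U:=\{z\in\ZZ^d:|z|_1=1\}.
\]
An environment $\omega=(\omega_x)_{x\in\ZZ^d}$ assigns to each site a probability vector $\omega_x$ on $\cR$. With the product topology, the set $\Omega$ of environments is compact and metrizable. It carries the shifts $(T_y\omega)_x:=\omega_{x+y}$. Throughout, $\PP$ is a Borel probability measure on $\Omega$ that is stationary and ergodic under $(T_y)_{y\in\ZZ^d}$, and $\EE$ is its expectation.

An \emph{environment kernel} is a measurable function $q:\Omega\times\cR\to[0,1]$ with $\sum_z q(\cdot,z)=1$. Let $P_o^{q,\omega}$ be the law of the Markov chain $X=(X_n)_{n\geq0}$ that starts at the origin and jumps from $x$ to $x+z$ with probability $q(T_x\omega,z)$, and let $E_o^{q,\omega}$ be its expectation. Random walk in a random environment (RWRE) corresponds to the kernel $\pi(\omega,z):=\omega_0(z)$. For this kernel we write $P_o^\omega$ and $E_o^\omega$, and call $P_o^\omega$ the quenched measure.

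At time $k$, the particle sees the environment $T_{X_k}\omega$. Record it together with the next step, and form the \emph{pair empirical measure}:
\[
\eta_k:=(T_{X_k}\omega,X_{k+1}-X_k),\qquad \nu_{n,X}:=\frac1n\sum_{k=0}^{n-1}\delta_{\eta_k}.
\]
This is an element of $M_1(\Omega\times\cR)$, the space of Borel probability measures on $\Omega\times\cR$, which is compact and metrizable in the weak topology. Our subject is the large deviation principle (LDP) for $\nu_{n,X}$ under $P_o^\omega$.

\subsection{Previous results}

The quenched LDP for the velocity $X_n/n$ is due to Greven and den Hollander \cite{GdH} and Comets, Gantert and Zeitouni \cite{CGZ} when $d=1$, and to Zerner \cite{Zerner} and Varadhan \cite{Varadhan} in higher dimensions. The last two works rely on subadditivity and give no formula for the rate function. Rosenbluth \cite{Rosenbluth} found a formula by adapting the homogenization method of Kosygina, Rezakhanlou and Varadhan \cite{KRV}.

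Yilmaz \cite{Yilmaz} extended Rosenbluth's argument to $\nu_{n,X}$. His proof bounds the logarithmic moment generating function from below by a supremum over stationary measures, and from above by an infimum over correctors. The upper bound requires an ergodic theorem for cocycles. To match the two bounds, he conditions on finite $\sigma$-algebras, applies a minimax theorem twice, extracts a corrector by weak compactness, and passes to the limit with Mazur's theorem. Versions of this scheme give the process-level LDP of Rassoul-Agha and Sepp\"al\"ainen \cite{RS11}, its extension to random potentials by Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY13}, and the LDP on percolation clusters of Berger, Mukherjee and Okamura \cite{BMO}.

Parts of this theory have since been simplified. The existence of the limiting free energy is proved by subadditivity in \cite{RS14}, and the corrector formula for it is proved without a minimax theorem in \cite{RSY17}. These two arguments do not identify the limit with the dual of the entropy. They also assume a condition on the potential which, for unbounded potentials and $d\geq2$, is verified in \cite{RSY13} under mixing assumptions.

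\subsection{Our results}

For a finite measure $\mu$ on $\Omega\times\cR$, write $|\mu|$ for its total mass and $\langle f,\mu\rangle$ for $\int f\,\dd\mu$. Let $(\mu)^1$ and $(\mu)^2$ be its images under $(\omega,z)\mapsto\omega$ and $(\omega,z)\mapsto T_z\omega$.

\begin{definition}
A finite measure $\mu$ on $\Omega\times\cR$ is ``balanced'' if $(\mu)^1=(\mu)^2\ll\PP$. A ``kernel of $\mu$'' is an environment kernel $q$ such that $\dd\mu(\omega,z)=q(\omega,z)\,\dd(\mu)^1(\omega)$, and the entropy of $\mu$ is
\[
H(\mu):=\int\log\frac{q}{\pi}\,\dd\mu\in[0,\infty].
\]
The set $\Ms$ consists of the balanced probability measures that have a kernel with $q(\cdot,z)>0$ $\PP$-a.s.\ for each $z\in U$.
\end{definition}

The integral is well defined because $-\log\pi\geq0$ and
\begin{equation}\label{logq}
0\leq\int(-\log q)\,\dd\mu\leq|\mu|\log|\cR|.
\end{equation}
Set $\fI:=H$ on $\Ms$ and $\fI:=\infty$ elsewhere. The Fenchel--Legendre transforms of $\fI$ are
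\begin{align*}
\fI^*(f)&:=\sup_{\mu\in M_1(\Omega\times\cR)}\{\langle f,\mu\rangle-\fI(\mu)\},\\
\fI^{**}(\mu)&:=\sup_{f\in C(\Omega\times\cR)}\{\langle f,\mu\rangle-\fI^*(f)\}.
\end{align*}
We give a new proof of the following result, which is Theorem 1 of \cite{Yilmaz}.

\begin{theorem}\label{main}
Suppose that, for some $p>d$,
\begin{equation}\label{moment}
\EE\left[|\log\pi(\cdot,z)|^p\right]<\infty\quad\mbox{for each }z\in U.
\end{equation}
Then, for $\PP$-a.e.\ $\omega$, the laws $P_o^\omega(\nu_{n,X}\in\cdot)$ satisfy the LDP with the good rate function $\fI^{**}$. That is,
\begin{align}
\limsup_{n\to\infty}\frac1n\log P_o^\omega(\nu_{n,X}\in F)&\leq-\inf_F\fI^{**}\quad\mbox{for all closed }F,\label{UB}\\
\liminf_{n\to\infty}\frac1n\log P_o^\omega(\nu_{n,X}\in O)&\geq-\inf_O\fI^{**}\quad\mbox{for all open }O.\label{LB}
\end{align}
\end{theorem}

\begin{remark}
In \cite{Yilmaz}, (\ref{moment}) is assumed for every $z\in\cR$. Here the jumps outside $U$ are unrestricted, and their probabilities may vanish.
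\end{remark}

The continuous map $\mu\mapsto\int z\,\dd\mu$ sends $\nu_{n,X}$ to $X_n/n$, so the contraction principle gives the LDP for the velocity.

\begin{corollary}
Under (\ref{moment}), for $\PP$-a.e.\ $\omega$, the laws $P_o^\omega(X_n/n\in\cdot)$ satisfy the LDP with the good rate function $I(\xi)=\inf\{\fI^{**}(\mu):\int z\,\dd\mu=\xi\}$.
\end{corollary}

The difficulty in Theorem \ref{main} is the upper bound. The occupation measure of a long path is only approximately stationary, and a weak limit that makes it stationary may destroy absolute continuity. We take no such limit. Instead, we pin the path at a deterministic site $x$. The environments seen at the two ends, $\omega$ and $T_x\omega$, then have the same law, so the averaged occupation measure is already balanced. One application of Jensen's inequality now bounds the mean of the pinned free energy (Lemma \ref{mean}). This step replaces the minimax argument and the correctors.

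Since only the endpoint has to be deterministic, we may also optimize over the length of the path, separately in each environment. The result is a superadditive function of $x$ alone, which raises no issues of parity or of attainable velocities. Kingman's theorem and Morrey's inequality turn the bound on its mean into an almost sure bound (Lemma \ref{as}).

We have not found Lemma \ref{mean} in the literature, but it has relatives. Optimizing over the duration of a path at the critical value, and comparing with closed measures, are ideas of Ma\~n\'e \cite{Mane96,Mane97} in Lagrangian dynamics. Bates \cite{Bates} uses empirical measures along geodesics to obtain a variational formula in first-passage percolation. The other steps are adaptations of known arguments. Lemma \ref{as} is one half of a shape theorem. It follows the subadditive approach of \cite{Zerner,Varadhan,RS14}, and the moment assumption plays the same role in it as in \cite{Boivin,BD,Rosenbluth}. The lower bound is the usual change of measure, as in \cite{Yilmaz}. The corrector formula and the one-dimensional results of \cite{Yilmaz} are not treated here.

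\section{Large deviations for the pair empirical measure}

Assume (\ref{moment}) from now on. The main step toward Theorem \ref{main} is the following bound.

\begin{theorem}\label{LMGF}
For every $f\in C(\Omega\times\cR)$ and $\PP$-a.e.\ $\omega$,
\[
\limsup_{n\to\infty}\frac1n\log E_o^\omega\left[\ee^{n\langle f,\nu_{n,X}\rangle}\right]\leq\fI^*(f).
\]
\end{theorem}

We prove it in Subsection \ref{secLMGF} and deduce Theorem \ref{main} in Subsection \ref{secLDP}. Two standard lemmas are needed along the way, and their proofs are included as appendices. Apart from Birkhoff's ergodic theorem and martingale convergence, we quote only three classical results.
\begin{description}
\item[Kingman's theorem \cite{Kingman}] Suppose $S$ preserves $\PP$, and $g_k\in L^1(\PP)$ satisfy $g_{j+k}\geq g_j+g_k\circ S^j$ for $j,k\geq1$ and $\sup_k\EE[g_k]/k<\infty$. Then $g_k/k$ converges a.s.\ and in $L^1(\PP)$.
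\item[Wiener's theorem \cite{Wiener}] If $g\in L^1(\PP)$, then $n^{-d}\sum_{|x|_\infty\leq n}g(T_x\omega)$ converges to a finite limit for $\PP$-a.e.\ $\omega$.
\item[The Fenchel--Moreau theorem {\cite[Chapter I]{ET}}] Let $J\not\equiv\infty$ be a convex function from a locally convex Hausdorff space to $[0,\infty]$. Then $J^{**}(\mu)=\sup_O\inf_OJ$, where $O$ ranges over the open sets containing $\mu$.
\end{description}

We begin with some elementary properties of the entropy. If $\mu$ is balanced, let $m(\cdot,z)$ be the density of $\mu(\cdot,z)$ with respect to $\PP$, and let $\phi:=\sum_zm(\cdot,z)$. Thus $m=\phi q$ for any kernel $q$ of $\mu$.

\begin{lemma}\label{entropy}
{\rm(a)} A balanced probability measure is in $\Ms$ if and only if $m(\cdot,z)>0$ $\PP$-a.s.\ for each $z\in U$.

{\rm(b)} $\fI$ is convex. For every $f\in C(\Omega\times\cR)$, $\fI^*(f)$ is finite, and
\begin{equation}\label{fenchel}
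\langle f,\mu\rangle-H(\mu)\leq|\mu|\,\fI^*(f)\quad\mbox{for every balanced }\mu.
\end{equation}
\end{lemma}

\begin{proof}
(a) Sufficiency is clear. For necessity, the identity $(\mu)^1=(\mu)^2$ gives $\phi(T_z\omega)\geq\phi(\omega)q(\omega,z)$ a.s. Hence $\{\phi>0\}$ is a.s.\ invariant under $T_z$ for $z\in U$, and it has probability one by ergodicity.

(b) We have $H(\mu)=\EE\sum_z\psi(m(\cdot,z),\phi\,\pi(\cdot,z))$, where $\psi(s,t):=s\log(s/t)$ is convex and positively homogeneous on $[0,\infty)^2$. So $H$ is positively homogeneous and subadditive on balanced measures. Together with (a), this shows that $\fI$ is convex.

Let $\mu_o$ be the product of $\PP$ and the uniform law on $U$. Then $\mu_o\in\Ms$, and $H(\mu_o)<\infty$ by (\ref{moment}). Since $\fI\geq0$, it follows that $\fI^*(f)$ is finite. If $\mu$ is balanced and $\epsilon>0$, then $(\mu+\epsilon\mu_o)/(|\mu|+\epsilon)\in\Ms$ by (a). Therefore
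\[
\langle f,\mu+\epsilon\mu_o\rangle-H(\mu)-\epsilon H(\mu_o)\leq(|\mu|+\epsilon)\,\fI^*(f).
\]
Let $\epsilon\to0$.
\end{proof}

\subsection{Logarithmic moment generating function}\label{secLMGF}

Fix $f\in C(\Omega\times\cR)$. Adding a constant to $f$ adds the same constant to both sides in Theorem \ref{LMGF}, so we may assume that $\fI^*(f)=0$. For $x\in\ZZ^d$, define
\[
Z_n(\omega,x):=E_o^\omega\left[\ee^{\sum_{k<n}f(\eta_k)},\,X_n=x\right]\quad\mbox{and}\quad a(\omega,x):=\sup_{n\geq0}\log Z_n(\omega,x).
\]
Let $w:=\|f\|_\infty+\sum_{z\in U}|\log\pi(\cdot,z)|$, which is in $L^p(\PP)$. Concatenating paths gives $Z_{n+n'}(\omega,x+y)\geq Z_n(\omega,x)Z_{n'}(T_x\omega,y)$, and $\log Z_1(\omega,z)\geq-w(\omega)$ for $z\in U$. Hence, $\PP$-a.s.,
\begin{equation}\label{super}
a(\omega,x+y)\geq a(\omega,x)+a(T_x\omega,y)\quad\mbox{and}\quad a(\omega,z)\geq-w(\omega)
\end{equation}
for all $x,y\in\ZZ^d$ and $z\in U$.

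\subsubsection{Bound on the mean}

\begin{lemma}\label{mean}
For every $x\in\ZZ^d$, $a(\cdot,x)$ is integrable and $\EE[a(\cdot,x)]\leq0$.
\end{lemma}

\begin{proof}
For $\ell\geq|x|_1$, let $a_\ell(\omega):=\max_{0\leq n\leq\ell}\log Z_n(\omega,x)$. This is at most $\ell\|f\|_\infty$. Restricting to one shortest nearest-neighbor path $(x_k)$ from $0$ to $x$ shows that it is at least $-\sum_kw(T_{x_k}\omega)$. So $a_\ell$ is integrable. By monotone convergence, it suffices to prove that $\EE[a_\ell]\leq0$.

Let $N=N(\omega)$ be the smallest $n$ that attains the maximum. On paths $\gamma$ that go from $0$ to $x$ in exactly $N(\omega)$ steps, define the probability measure
\begin{equation}\label{bridge}
R^\omega(\gamma):=P_o^\omega(\gamma)\exp\Big(\sum_{k<N}f(\eta_k)-a_\ell(\omega)\Big),
\end{equation}
where the $\eta_k$ are evaluated along $\gamma$. Its averaged occupation measure $\mu$ is given by
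\begin{equation}\label{occupation}
\langle g,\mu\rangle:=\EE\Big[\sum_\gamma R^\omega(\gamma)\sum_{k<N}g(\eta_k)\Big],
\end{equation}
and has mass at most $\ell$.

The measure $\mu$ is balanced. Indeed, $(\mu)^1(A)\leq\ell\sum_{|y|_1\leq B\ell}\PP(T_y\omega\in A)$ for Borel sets $A$, so $(\mu)^1\ll\PP$. If $h$ is bounded and measurable and $g(\omega,z)=h(T_z\omega)-h(\omega)$, then the inner sum in (\ref{occupation}) telescopes, and
\[
\int h\,\dd(\mu)^2-\int h\,\dd(\mu)^1=\EE[h(T_x\omega)-h(\omega)]=0.
\]

Let $q$ be a kernel of $\mu$. Since $\mu(q=0)=0$, for a.e.\ $\omega$ we have $P_o^{q,\omega}(\gamma)>0$ whenever $R^\omega(\gamma)>0$. These paths all have the same length, so their probabilities under $P_o^{q,\omega}$ add up to at most one. Summing over them, Jensen's inequality and (\ref{bridge}) give
\[
0\geq\sum_\gamma R^\omega(\gamma)\log\frac{P_o^{q,\omega}(\gamma)}{R^\omega(\gamma)}
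=a_\ell(\omega)-\sum_\gamma R^\omega(\gamma)\sum_{k<N}\Big(f-\log\frac q\pi\Big)(\eta_k).
\]
The function $f-\log(q/\pi)$ is bounded above by $\|f\|_\infty-\log q$, which is $\mu$-integrable by (\ref{logq}). We can therefore take expectations. By (\ref{occupation}) and (\ref{fenchel}),
\[
\EE[a_\ell]\leq\langle f,\mu\rangle-H(\mu)\leq|\mu|\,\fI^*(f)=0.\qedhere
\]
\end{proof}

\subsubsection{Almost sure bound}

We will control $a$ along finitely many rays, and interpolate between them with the following lattice form of Morrey's inequality. It is proved in Appendix A, and it is the only place where $p>d$ is used.

\begin{lemma}\label{morrey}
Let $k$ be a power of two and $Q\subset\ZZ^d$ a translate of $\{0,\ldots,k-1\}^d$. Suppose $u:Q\to\mathbb{R}$ and $v:Q\to[0,\infty)$ satisfy $u(x)-u(y)\leq v(x)$ whenever $y-x\in U$. Then
\[
\max_Qu-\min_Qu\leq c\,k^{1-d/p}\Big(\sum_{x\in Q}v(x)^p\Big)^{1/p},
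\]
where $c$ depends only on $d$ and $p$.
\end{lemma}

\begin{lemma}\label{as}
For $\PP$-a.e.\ $\omega$, $\displaystyle\limsup_{n\to\infty}\frac1n\max_{|x|_\infty\leq n}a(\omega,x)\leq0$.
\end{lemma}

\begin{proof}
Fix $y\in\ZZ^d$. By (\ref{super}), Lemma \ref{mean} and Kingman's theorem, $a(\omega,ky)/k$ converges a.s.\ and in $L^1(\PP)$ to a limit $b_y(\omega)$ with $\EE[b_y]\leq0$. For $z\in U$, going from $0$ to $ky$ by way of $z$ and $ky+z$ gives
\[
a(\omega,ky)\geq-w(\omega)+a(T_z\omega,ky)-w(T_{ky+z}\omega).
\]
Divide by $k$ and take limits in $L^1(\PP)$ to get $b_y\geq b_y\circ T_z$. The two sides have the same mean, so they are a.s.\ equal. By ergodicity, $b_y$ is constant. Thus, $\PP$-a.s.,
\begin{equation}\label{rays}
\lim_{k\to\infty}\frac{a(\omega,ky)}{k}\leq0\quad\mbox{for all }y\in\ZZ^d.
\end{equation}
Also, $K(\omega):=\sup_{n\geq1}n^{-d}\sum_{|x|_\infty\leq n}w(T_x\omega)^p$ is a.s.\ finite by Wiener's theorem.

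Fix an integer $L\geq1$. For $n\geq L$, let $k$ be the power of two with $n/L\leq k<2n/L$. Each $x$ with $|x|_\infty\leq n$ lies in a cube $ky+\{0,\ldots,k-1\}^d$ with $|y|_\infty\leq L$, and this cube is contained in $[-3n,3n]^d$. By (\ref{super}), Lemma \ref{morrey} applies to $u(x)=a(\omega,x)$ and $v(x)=w(T_x\omega)$. Hence
\[
\max_{|x|_\infty\leq n}a(\omega,x)\leq\max_{|y|_\infty\leq L}a(\omega,ky)+c\,(2n/L)^{1-d/p}\left(K(\omega)(3n)^d\right)^{1/p}.
\]
The last term is at most $3cK(\omega)^{1/p}L^{d/p-1}n$. Divide by $n$, let $n\to\infty$ using (\ref{rays}), and then let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LMGF}]
Since $|X_n|_\infty\leq Bn$,
\[
E_o^\omega\left[\ee^{n\langle f,\nu_{n,X}\rangle}\right]=\sum_{|x|_\infty\leq Bn}Z_n(\omega,x)\leq(2Bn+1)^d\exp\Big(\max_{|x|_\infty\leq Bn}a(\omega,x)\Big).
\]
By Lemma \ref{as}, the exponential growth rate of the right side is a.s.\ at most $0=\fI^*(f)$.
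\end{proof}

\subsection{Large deviation principle}\label{secLDP}

The function $\fI^{**}$ is lower semicontinuous on a compact space, so its sublevel sets are compact. It remains to prove (\ref{UB}) and (\ref{LB}). Fix a countable dense set $D\subset C(\Omega\times\cR)$.

\subsubsection{Upper bound}

Take $\omega$ such that the bound of Theorem \ref{LMGF} holds for all $f\in D$. Let $F$ be closed and $t<\inf_F\fI^{**}$. Since $\fI^*$ is $1$-Lipschitz, the supremum defining $\fI^{**}$ can be restricted to $D$. So the open sets
\[
O_f:=\{\mu:\langle f,\mu\rangle-\fI^*(f)>t\},\qquad f\in D,
\]
cover $F$, and finitely many of them suffice by compactness. By Chebyshev's inequality and Theorem \ref{LMGF}, $P_o^\omega(\nu_{n,X}\in O_f)\leq\ee^{-nt+o(n)}$. Summing over the finite cover and letting $t\uparrow\inf_F\fI^{**}$ proves (\ref{UB}).

\subsubsection{Lower bound}

We use a law of large numbers that goes back to Kozlov \cite{Kozlov}. It is proved in Appendix B.

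\begin{lemma}\label{LLN}
Let $q$ be a kernel of $\mu\in\Ms$, and let $g\in L^1(\mu)$. For $\PP$-a.e.\ $\omega$, $\langle g,\nu_{n,X}\rangle\to\langle g,\mu\rangle$ holds $P_o^{q,\omega}$-a.s.
\end{lemma}

Let $O$ be open, and let $\mu\in O$ satisfy $\fI(\mu)<\infty$. Take a kernel $q$ of $\mu$. For $\epsilon>0$, define the event
\[
A_n:=\left\{\nu_{n,X}\in O,\ \langle\log(q/\pi),\nu_{n,X}\rangle\leq\fI(\mu)+\epsilon\right\}.
\]
Lemma \ref{LLN}, applied to $\log(q/\pi)$ and to each $g\in D$, shows that $P_o^{q,\omega}(A_n)\to1$ for $\PP$-a.e.\ $\omega$. An $n$-step path $\gamma$ with $P_o^{q,\omega}(\gamma)>0$ satisfies
\[
P_o^\omega(\gamma)=P_o^{q,\omega}(\gamma)\exp\left(-n\langle\log(q/\pi),\nu_{n,X}\rangle\right).
\]
Therefore $P_o^\omega(\nu_{n,X}\in O)\geq\ee^{-n(\fI(\mu)+\epsilon)}P_o^{q,\omega}(A_n)$. Letting $\epsilon\to0$ and $\fI(\mu)\to\inf_O\fI$ along sequences, we obtain
\begin{equation}\label{LBI}
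\liminf_{n\to\infty}\frac1n\log P_o^\omega(\nu_{n,X}\in O)\geq-\inf_O\fI
\end{equation}
for $\PP$-a.e.\ $\omega$. (If $\inf_O\fI=\infty$, this is trivial.) Outside a single null set, (\ref{LBI}) holds for all members of a countable base of the topology, and hence for all open sets.

Finally, regard $\fI$ as a convex function on the space of finite signed measures with the topology induced by $C(\Omega\times\cR)$. The Fenchel--Moreau theorem gives $\fI^{**}(\mu)\geq\inf_O\fI$ for every $\mu\in O$. So (\ref{LBI}) implies (\ref{LB}), and the proof of Theorem \ref{main} is complete.\qed

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{morrey}]
We use the classical dyadic argument; compare Campanato \cite{Campanato}. Put $V:=(\sum_Qv^p)^{1/p}$, and let $Q'\subset Q$ be a cube with $j^d$ points. Pick independent uniform points $\xi$ and $\xi'$ in $Q'$, and move from $\xi$ to $\xi'$ by changing one coordinate at a time. The $i$th move stays on a row of $Q'$ parallel to the $i$th axis, and changes $u$ by at most the sum of $v$ over that row. This row is uniformly distributed among the $j^{d-1}$ possible ones. By H\"older's inequality,
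\[
E|u(\xi)-u(\xi')|\leq d\,j^{1-d}\sum_{Q'}v\leq d\,j^{1-d/p}V.
\]
Write $u_{Q'}$ for the average of $u$ over $Q'$. If $j$ is even and $Q''$ is one of the $2^d$ cubes obtained by halving $Q'$, then conditioning on $\xi\in Q''$ gives
\[
|u_{Q''}-u_{Q'}|\leq2^dd\,j^{1-d/p}V.
\]
For $x\in Q$, add these bounds along the chain of successive halvings from $Q$ down to $\{x\}$. Since $p>d$, the resulting geometric series gives
\[
|u(x)-u_Q|\leq\frac{2^dd}{1-2^{d/p-1}}\,k^{1-d/p}V.\qedhere
\]
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma \ref{LLN}]
Let $\mathbf{P}:=\dd(\mu)^1(\omega)\,\dd P_o^{q,\omega}$, with expectation $\mathbf{E}$. Since $(\mu)^1=(\mu)^2$, the sequence $(\eta_k)$ is stationary under $\mathbf{P}$, with marginal law $\mu$. By Birkhoff's theorem, $\langle g,\nu_{n,X}\rangle$ converges a.s.\ to a shift-invariant function $G$ of this sequence, and $\mathbf{E}[G]=\langle g,\mu\rangle$.

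Set $h(\omega):=E_o^{q,\omega}[G]$. By the Markov property and martingale convergence,
\[
h(T_{X_k}\omega)=\mathbf{E}[G\,|\,\omega,X_0,\ldots,X_k]\to G\quad\mbox{in }L^1(\mathbf{P}).
\]
By stationarity, $\mathbf{E}|h(T_{X_k}\omega)-G|$ does not depend on $k$, so it is zero. In particular, $h(\omega)=G=h(T_{X_1}\omega)$ holds $\mathbf{P}$-a.s. Lemma \ref{entropy}(a) now shows that $h=h\circ T_z$ holds $\PP$-a.s.\ for each $z\in U$. By ergodicity, $h$ is constant, and hence $G=\langle g,\mu\rangle$ holds $\mathbf{P}$-a.s. This proves the lemma, because $\PP\ll(\mu)^1$ by Lemma \ref{entropy}(a).
\end{proof}

\end{document}
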